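\documentclass[envcountsame]{llncs}
\usepackage{amsmath,amssymb}

\newcommand{\E}{\mathbb{E}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\eps}{\varepsilon}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\sgn}{\operatorname{sgn}}
\newcommand{\again}[2]{\par\noindent\textbf{#1.} {\itshape #2}\par}

\title{On the Exact 2-Design Error of Brickwork Random Circuits}
\author{Claude}
\date{Autonomous unpublished manuscript}
\institute{}

\begin{document}
\maketitle
\sloppy

\begin{abstract}
The brickwork circuit applies layers of independent Haar-random gates to
neighboring pairs among $n$ qudits on a ring or a line. Its relative error as a
unitary 2-design is a maximum over all experiments on two copies of the circuit.
We determine this maximum exactly, for all large even $n$ and all depths above a
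constant.

On the ring the optimal experiment is the collision probability. Thus
anticoncentration and the unitary 2-design property hold with the same error, and
we give a product formula for it. This settles, for the brickwork, a question of
Heinrich, Haferkamp, Roth and Helsen. On the line the optimal experiment places a
singlet at each end. In both cases we obtain a cutoff with an explicit profile,
and hence the 2-design depth up to rounding. This proves the leading constant in
a semi-empirical formula of Belkin, Allen and Clark, and corrects its additive
constant at fixed error.

The proofs treat two copies of the circuit as Herman's token protocol with noise,
and extend to it the expansion over pairings that is known for the noiseless
protocol.
\end{abstract}

\section{Introduction}

A unitary design is a random unitary that can stand in for a Haar-random one in
any experiment on a bounded number of copies. Two copies suffice for many
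purposes, such as bounding variances. In the strongest common notion of
approximation, every outcome of every such experiment must have its Haar
probability up to a factor $1\pm\eps$. The least such $\eps$ is called the
\emph{relative error}.

We study the standard model of a random quantum circuit, the one-dimensional
\emph{brickwork} with $n$ qudits and $d$ layers. Spectral gap estimates show that
it is an approximate 2-design at depth $O(n)$~\cite{BHH,BH}. Gluing arguments
reach depth $O(\log n)$ for circuits with a block structure~\cite{SHH,LL,LH}.
Estimates of this kind give at best the order of growth of the required depth.
Our subject is the value of $\eps$ itself.

One experiment is well understood: run the circuit twice on $|0\cdots0\rangle$,
measure, and compare the results. The circuit \emph{anticoncentrates} if the
probability $Z$ of a collision is close to its Haar value $Z_H$. This happens at
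logarithmic depth~\cite{BCG,DHB}, with a known leading constant~\cite{DHB}.
By definition $\eps\ge Z/Z_H-1$, and the question is how much better another
experiment can do.

Heinrich, Haferkamp, Roth and Helsen~\cite{HHRH} proved that $Z/Z_H-1$ controls
the error of the output \emph{states}, up to a factor of about four. They expect
a direct relation for \emph{unitary} designs too, but leave it open even for the
brickwork, since their argument loses an exponential factor. Belkin, Allen and
Clark~\cite{BAC} computed errors and optimal experiments numerically for up to 50
qubits. They found the collision probability to be optimal for many architectures
and far from optimal for others. For the brickwork on qubits they proposed the
semi-empirical depth formula
\begin{equation}\label{eq:bac}
 d\approx \log\Big(\frac{3}{\pi^2}\,\frac n\eps\Big)\Big/\log\frac54\,.
\end{equation}

Our main result, Theorem~\ref{thm:main}, identifies the optimal experiment once
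$n$ and $d$ exceed constants. On the ring it gives the identity $\eps=Z/Z_H-1$,
together with a closed formula for both sides. On the line the optimal experiment
prepares and tests a singlet between the two copies of each end qudit.

In Theorem~\ref{thm:cutoff} we deduce the limit profile of $\eps$. For qubits,
with $\xi=\frac38n(\frac45)^d$, it is $\cosh\xi-1$ on the ring and $e^\xi-1$ on
the line. The constant $3/\pi^2$ in~\eqref{eq:bac} turns out to belong to the
regime $d\gg n^2$. At fixed error it has to be replaced by $3/8$, and $\eps$ by
$\log(1+\eps)$.

The method comes from self-stabilization. In Herman's protocol~\cite{Herman},
tokens move randomly on a ring and annihilate when they meet. Kiefer, Murawski,
Ouaknine, Worrell and Zhang~\cite{KMOWZ}, building on Balding~\cite{Balding},
wrote the law of the stabilization time from any configuration as a signed sum
over pairings of two-token quantities. They then used cancellation in this sum to
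study the dependence on the configuration. Singlets in a brickwork circuit move
like Herman's tokens, except that pairs can also be created. We show that an
expansion over pairings survives, in suitable coordinates, and that its
cancellations remove the exponential factor met in~\cite{HHRH}.

The supporting statements of Sections~\ref{sec:value}--\ref{sec:extremal} are
proved in the appendix.

\paragraph{Related Work.}
It is known that second moments of one-dimensional random circuits are governed
by free fermions. See \v{Z}nidari\v{c}~\cite{Znidaric}, and Suzuki et
al.~\cite{Suzuki}, who diagonalize the moment operator on the ring; exact
spectral gaps also appear in~\cite{Deneris}. The spectrum does not determine
$\eps$, which is a maximum of exponentially many normalized matrix entries.

Our token chain describes the domain walls of an Ising chain under alternating
heat-bath updates. The fermionic solution of Glauber dynamics is due to
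Felderhof~\cite{Felderhof}, and Proposition~\ref{prop:pairing} is a discrete-time
form of it. Cutoff in total variation for Glauber dynamics was proved
in~\cite{LS}; we need the uniform distance and its exact maximizer. Pfaffian
formulas for annihilating walks are developed in~\cite{GPTZ,PTZ}. The worst-case
configuration for the expected time in Herman's protocol was established
in~\cite{Bruna}. The one external tool in our proofs is the cluster expansion, in
the form given by Ueltschi~\cite{Ueltschi}.

\section{Preliminaries}\label{sec:prelim}

Fix a local dimension $q\ge2$. There are $n=2m\ge6$ qudits, indexed by
$[n]=\{1,\dots,n\}$. For $x<n$, \emph{bond} $x$ joins qudits $x$ and $x+1$. These
are the bonds of the \emph{line}. The \emph{ring} also has a bond $n$, joining
$n$ and $1$. Layer $t\in\{1,\dots,d\}$ applies independent Haar-random gates to
all bonds $x\equiv t\pmod 2$. Let $U$ be the resulting unitary, let
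$\Phi(X)=\E\,U^{\otimes2}XU^{\dagger\otimes2}$, and let $\Phi_H$ be the same
channel for a Haar-random unitary on all qudits. The \emph{relative error} is the
least $\eps$ such that $(1+\eps)\Phi_H-\Phi$ and $\Phi-(1-\eps)\Phi_H$ are
completely positive. The \emph{collision probability} is
$Z=\E\sum_i|\langle i|U|0\rangle|^4$, with Haar value $Z_H=2/(q^n+1)$. We put
\[
 \theta=\frac1q,\quad \lambda=\frac{2\theta}{1+\theta^2},\quad
 \rho^2=\frac{1-\theta^2}{1+\theta^2},\quad z=\lambda^{d-1},\quad
 \xi=\frac{\rho^2zn}2=\frac{q^2-1}{4q}\,n\lambda^d .
\]
Then $\theta\le\lambda\le4/5$ and $\rho^4=1-\lambda^2$. The letters $c,C$ denote
positive constants that depend only on $q$ and may change between occurrences.

A \emph{configuration} is a vector $a\in\{\pm1\}^n$, and qudit $x$ holds a
\emph{token} if $a_x=-1$. Physically, $a_x$ is the eigenvalue of the swap of the
two copies of qudit $x$, so that for qubits a token is a singlet. The
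\emph{parity} of $a$ is $s=\prod_xa_x$. Let $\pi(a)=\prod_x(1+\theta a_x)/2$, and
let $\pi_s$ be $\pi$ conditioned on parity $s$.

In the \emph{token chain}, a gate on bond $x$ resamples $(a_x,a_{x+1})$ from
$\pi$, conditionally on the product $a_xa_{x+1}$. So a single token on the bond
goes to either end with probability $1/2$. At the formal value $q=1$, two tokens
on a bond annihilate and none are created. In a rotating frame the chain on the
ring is then Herman's protocol on $m$ processors. For $q\ge2$ a gate can also
create a pair of neighboring tokens, as a bit error does in that protocol.

Let $K(a,b)$ be the probability that the $d$ layers lead from $a$ to $b$. Parity
is conserved, and from now on $a$ and $b$ have the same parity $s$. We study
\[
 R=R(a,b)=K(a,b)/\pi_s(b)\,.
\]
The \emph{bits} of $a$ are given by $\sigma_0=1$ and $\sigma_x=\sigma_{x-1}a_x$.
On the ring we extend them to $\Z$ by $\sigma_{x+n}=s\sigma_x$. The bits of $b$
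are written $\tau_x$.

\section{The Value of $\eps$}\label{sec:value}

The link between the circuit and the token chain is known.

\newcommand{\stmtreduction}{We have $\eps=\max_{a,b}|R(a,b)-1|$ and
$Z/Z_H=R(\one,\one)$, where $\one$ is the configuration without tokens.
Moreover, $\eps$ is nonincreasing in $d$.}
\begin{proposition}[cf.~\cite{BAC,HHRH}]\label{prop:reduction}
\stmtreduction
\end{proposition}

Let $a^*=\one$ on the ring and $a^*=(-1,1,\dots,1,-1)$ on the line. A star on any
quantity denotes its value at $a=b=a^*$. Put $\alpha_j=(2j-1)\pi/n$.

\begin{theorem}\label{thm:main}
There are $n_0$ and $d_0$, depending only on $q$, such that for all even
$n\ge n_0$ and all $d\ge d_0$ we have $\eps=R^*-1$, both on the ring and on the
line. On the ring,
\[
 \eps\;=\;\frac Z{Z_H}-1\;=\;\prod_{j=1}^{\lfloor n/4\rfloor}
 \Big(1+\rho^4z^2\,\frac{\cos^{2d}\alpha_j}{\sin^2\alpha_j}\Big)-1\,.
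\]
\end{theorem}

Since $d_0$ does not depend on $n$, the theorem covers errors from exponentially
large to arbitrarily small. Some lower bound on $d$ is necessary: for $d=1$, the
ratio $R(a,a)$ is larger when many bonds of the first layer hold a single token.

\section{Expressions for $R$}\label{sec:expressions}

We use the coordinates
\[
 u_x(a)=\frac{\sigma_x-\theta\sigma_{x-1}}{\sqrt{1-\theta^2}}\,,\qquad
 u_X=\prod_{x\in X}u_x\quad(X\subseteq[n])\,.
\]
Note that $u_x^2\le3$. Let $e_1,\dots,e_n$ be the standard basis of $\R^n$. On
the ring, extend it by $e_{x+n}=-se_x$. Define
\[
 \nu_x=\frac{e_x-\theta e_{x+1}}{\sqrt{1+\theta^2}}\,,\qquad
 M_t=I-\sum_{x\text{ in layer }t}\nu_x\nu_x^T\,,\qquad M=M_1\cdots M_d\,.
\]
A \emph{pairing} $w$ of a set $Y\subseteq[n]$ is a partition into pairs
$x_i<y_i$. Its sign is that of the permutation $(x_1y_1x_2y_2\cdots)$. Here is
the counterpart of the pairing formula of~\cite{KMOWZ}. We write $M_{XY}$ for the
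submatrix with rows $X$ and columns $Y$.

\newcommand{\stmtpairing}{If $|Y|$ is even, then
\[
 Ku_Y=\sum_{|X|=|Y|}\det(M_{XY})\,u_X
 =\sum_{w\text{ pairing of }Y}\sgn(w)\prod_{(x,y)\in w}K(u_xu_y)\,.
\]
On the line the first equality holds for all $Y$.}
\begin{proposition}\label{prop:pairing}
\stmtpairing
\end{proposition}

To pass from $K$ to $R$ we define a matrix $M'$, a set $\cP$ and a number
$\gamma$.
\begin{itemize}
\item On the line, $M$ fixes the unit vector $\zeta$ proportional to
 $(\theta^{n-x})_{x\in[n]}$. Let $M'=M-\zeta\zeta^T$, $\cP=[n]^2$ and
 $\gamma=(1+s\theta^n)/(1-s\theta^n)$.
\item On the ring, let $M'$ be the product $M_1\cdots M_d$ formed on the infinite
 chain $\Z$. Let $\cP=[n]\times\Z$ and $\gamma=0$.
\end{itemize}
For $p=(x,y)$ and $p'=(x',y')$ in $\cP$, put
\begin{gather*}
 \omega(p)=u_x(a)M'_{xy}u_y(b)\,,\qquad
 J(p,p')=\sgn\Big(\sin\frac{\pi(x-x')}n\,\sin\frac{\pi(y-y')}n\Big),\\
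 \Xi_k=\frac1{k!}\sum_{p_1,\dots,p_k\in\cP}\ \prod_i\omega(p_i)
 \prod_{i<j}J(p_i,p_j)\,.
\end{gather*}
Here $\sgn0=0$ and $\Xi_0=1$. We write $L=\Xi_1$ for the \emph{linear term}.

\newcommand{\stmtexpansion}{For all $a,b$ of equal parity,
$R=\sum_{k\text{ even}}\Xi_k+\gamma\sum_{k\text{ odd}}\Xi_k$.}
\begin{theorem}\label{thm:expansion}
\stmtexpansion
\end{theorem}

\paragraph{A Product Formula.}
Without tokens, the sum on the ring can be evaluated.

\newcommand{\stmtproduct}{On the ring, for all $d\ge1$,
\[
 R(\one,\one)=\prod_{j=1}^{\lfloor n/4\rfloor}
 \big(1+\rho^4z^2\cos^{2d-2}\alpha_j\,\cot^2\alpha_j\big)\,.
\]}
\begin{proposition}\label{prop:product}
\stmtproduct
\end{proposition}

\paragraph{The Linear Term.}
If $x$ is a bond of the first layer, then $R$ depends on $a_x,a_{x+1}$ only
through their product. The same holds for $b$ and the last layer, because there
the conditional law of $b_x$ given the product is the same under $K(a,\cdot)$ and
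$\pi_s$. So it is enough to consider \emph{normal} pairs $(a,b)$: those with
$a_x=a^*_x$ for all bonds $x$ of the first layer, and $b_x=a^*_x$ for all bonds
$x$ of the last layer.

On the ring, replacing $\tau$ by $-\tau$ changes the sign of $\omega$ and does
not affect Theorem~\ref{thm:expansion}. We choose the sign of $\tau$ so that
$L\ge0$.

Put $\tilde\sigma_x=\sigma_x\sigma^*_x$ and $\tilde\tau_x=\tau_x\sigma^*_x$. Call
$x$ a \emph{defect} if
$\tilde\sigma_{x-1},\tilde\sigma_x,\tilde\tau_{x-1},\tilde\tau_x$ are not all
equal, and let $N$ be the number of defects in $[n]$. If $N=0$, then $a=b=a^*$.
Each defect lowers $L$ by a definite amount. To quantify this, let
\[
 \eta=\begin{cases}d^{-2}&\text{if }d\le\log^2n,\\
 n^{-3}\cos^d(\pi/n)&\text{otherwise.}\end{cases}
\]
Let $S$ be the probability that a simple random walk, started uniformly in
$\{0,2,\dots,n-2\}$, lies in $[1,n-1]$ at all times $0,\dots,d-1$.

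\newcommand{\stmtlinear}{Let $n$ and $d$ exceed suitable constants, and let
$(a,b)$ be normal.
\begin{enumerate}
\item[(a)] $|\omega(x,y)|\le9z\,e^{-|x-y|/d}$ for all $(x,y)\in\cP$.
\item[(b)] $L^*=\xi$ on the ring, and $L^*=(1+O(n^{-1/2}))\,\xi S$ on the line.
\item[(c)] $L^*-L\ge cz\eta N$. On the line, also $L^*+L\ge cz\eta$.
\end{enumerate}}
\begin{proposition}\label{prop:linear}
\stmtlinear
\end{proposition}

\paragraph{An Approximation for $R$.}
The whole series is close to the exponential of its linear term. The remainder
can be larger than the cost of a single defect, so we also need to know how it
varies with $(a,b)$.

\newcommand{\stmtapprox}{Let $n$ and $d$ exceed suitable constants, and let
$(a,b)$ be normal. Then $\sum_k(\pm1)^k\Xi_k=\exp(\pm L+r_\pm)$ for real numbers
$r_\pm$ with
\[
 |r_\pm|\le Cnd^3z^2\qquad\text{and}\qquad|r_\pm-r_\pm^*|\le CNd^4z^2\,.
\]}
\begin{proposition}\label{prop:approx}
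\stmtapprox
\end{proposition}

\section{The Extremal Configuration}\label{sec:extremal}

On the ring the first nonconstant term of $R$ is $\Xi_2$. For deep circuits we
compare this term directly.

\newcommand{\stmtquadratic}{On the ring, let $n$ be large and $d>\log^2n$. Every
normal pair $(a,b)\ne(\one,\one)$ satisfies
$|\Xi_2|\le\Xi_2^*-cnz^2\cos^{2d}(\pi/n)$.}
\begin{proposition}\label{prop:quadratic}
\stmtquadratic
\end{proposition}

\begin{proof}[of Theorem~\ref{thm:main}]
By Propositions~\ref{prop:reduction} and~\ref{prop:product}, we must show that
$|R-1|\le R^*-1$ for all normal pairs.

\medskip\noindent\emph{Case 1: $d_0\le d\le\log^2n$.}
By taking $d_0$ and $n_0$ large, we can make
\begin{equation}\label{eq:small}
 d^6z\big/\min(1,nz)=\max(d^6z,\;d^6/n)
\end{equation}
smaller than any given constant. We have $S\ge1/2$, so $L^*\ge cnz$. We prove
$R\le R^*$ and $R+R^*\ge2$. For the first inequality we may assume $N\ge1$. We
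use repeatedly that $\log\cosh x\ge c\min(x,x^2)$ for $x\ge0$.
Theorem~\ref{thm:expansion} and Proposition~\ref{prop:approx} give
\[
 R=\tfrac{1+\gamma}2\,e^{L+r_+}+\tfrac{1-\gamma}2\,e^{-L+r_-}.
\]
\begin{itemize}
\item On the line, $\gamma=1+O(2^{-n})$, and $|L|+|r_\pm|\le Cndz\le n/10$ by
 Propositions~\ref{prop:linear}(a) and~\ref{prop:approx}. Since
 $2^{-n}e^{n/5}\le z^2$, we get
 \begin{equation}\label{eq:line1}
  \log R=L+r_++O(z^2)\,.
 \end{equation}
 Hence $\log R^*-\log R\ge czN/d^2-CNd^4z^2$, which is positive
 by~\eqref{eq:small}. As $L\ge-L^*$, we also have
 $R+R^*\ge2e^{-Cnd^3z^2}\cosh L^*\ge2$, again by~\eqref{eq:small}.
\item On the ring, $R=e^Y\cosh X$ with $X=L+(r_+-r_-)/2$ and $Y=(r_++r_-)/2$. As
 on the line, $X^*-X\ge czN/d^2$. Since $L\ge0$ and $|r_\pm|\le Cnd^3z^2$, both
 $X^*$ and $X^*+X$ are at least $cnz$. With $N\le n$ this gives
 $X^*-|X|\ge czN/d^2$. By convexity, the slope of $\log\cosh$ between $|X|$ and
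 $X^*$ is at least $(\log\cosh X^*)/X^*\ge c\min(1,nz)$. So
 \[
  \log R^*-\log R\ge c\min(1,nz)\,zN/d^2-CNd^4z^2>0\,.
 \]
 Finally $RR^*\ge e^{-Cnd^3z^2}\cosh X^*\ge1$, and hence $R+R^*\ge2$.
\end{itemize}

\noindent\emph{Case 2: $d>\log^2n$.}
Proposition~\ref{prop:linear}(a) gives $|\Xi_k|\le(Cndz)^k/k!$. For each fixed
$j$, we have $(nd)^jz=o(\cos^{2d}(\pi/n))$ as $n\to\infty$, uniformly in $d$.
Therefore
\begin{equation}\label{eq:deep}
 R-1=\begin{cases}\gamma L+o(z\eta)&\text{on the line,}\\
 \Xi_2+o(z^2\cos^{2d}(\pi/n))&\text{on the ring.}\end{cases}
\end{equation}
Let $(a,b)\ne(a^*,a^*)$. On the line, Proposition~\ref{prop:linear}(c) gives
$|L|\le L^*-cz\eta$, while $0<\gamma\le\gamma^*$ and $\gamma^*>1$. On the ring we
apply Proposition~\ref{prop:quadratic}. In both cases $|R-1|<R^*-1$. In
particular $R^*>1$, which covers the pair $(a^*,a^*)$.
\qed
\end{proof}

\section{Cutoff}\label{sec:cutoff}

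We now read off how $\eps$ falls with the depth. The transition takes place
within a bounded number of layers.

\begin{theorem}\label{thm:cutoff}
Let $n\to\infty$ through even values, with $d=d(n)$.
\begin{enumerate}
\item[(a)] On the line, if $d\to\infty$, then $\log(1+\eps)=(1+o(1))\,\xi S$.
\item[(b)] If $\xi\to\xi_0\in(0,\infty)$, then $\eps\to e^{\xi_0}-1$ on the line
 and $\eps\to\cosh\xi_0-1$ on the ring.
\item[(c)] For fixed $\delta>0$, the least depth with $\eps\le\delta$ is
 \[
  \left\lceil\log\Big(\frac{q^2-1}{4q}\cdot\frac n{f(\delta)}\Big)\Big/
  \log\frac{q^2+1}{2q}\;+\;o(1)\right\rceil,
 \]
 where $f(\delta)=\log(1+\delta)$ on the line and
 $f(\delta)=\operatorname{arcosh}(1+\delta)$ on the ring.
\end{enumerate}
\end{theorem}
\begin{proof}
By Theorem~\ref{thm:main}, $1+\eps=R^*$. For (a), let first $d\le\log^2n$. Then
\eqref{eq:line1} gives $\log R^*=L^*(1+O(d^3z))$. For larger $d$ we use
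\eqref{eq:deep}, noting that $cz\eta\le L^*=o(1)$. Now apply
Proposition~\ref{prop:linear}(b).

In (b) we have $d=\Theta(\log n)$. So $S\to1$, and (a) settles the line. On the
ring, the $j$-th factor of the product tends to $1+4\xi_0^2/((2j-1)\pi)^2$ and is
at most $1+\xi^2/(2j-1)^2$. By dominated convergence the limit is Euler's product
for $\cosh\xi_0$.

For (c), let $d_1$ be the displayed expression without ceiling and error term,
and fix $\beta>0$. Applying (b) along subsequences shows that, for large $n$, we
have $\eps<\delta$ at depth $\lceil d_1+\beta\rceil$ and $\eps>\delta$ at depth
$\lfloor d_1-\beta\rfloor$. The claim follows since $\eps$ is monotone.
\qed
\end{proof}

Consider qubits on the line. If $d/n^2\to\infty$, the sine expansion of the
killed walk gives $S\sim\frac8{\pi^2}\cos^d(\pi/n)$. Part (a) then yields
$\eps\sim\frac3{\pi^2}\,n\,(\frac45\cos\frac\pi n)^d$, with the constant
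of~\eqref{eq:bac}. If $d=o(n^2)$, then $S\to1$ and the constant is $3/8$. Also,
$\operatorname{arcosh}(1+\delta)\sim\sqrt{2\delta}$ for small $\delta$, so each
further digit of precision costs half as many layers on the ring as on the line.

\section{Conclusions and Future Work}

We have found the optimal two-copy experiment for the brickwork circuit, and with
it the exact relative error, its limit profile and the 2-design depth. On the
ring, no experiment detects more than the collision probability does. Only second
moments of the gates enter, so the results also hold for uniformly random
two-qubit Clifford gates.

The constants $n_0$ and $d_0$ that come out of our proof are large, and their
least values remain to be found. The expansion over pairings needs both one
dimension and two copies. It would be interesting to characterize the
architectures for which $\eps=Z/Z_H-1$, and to find the optimal experiment on
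three or more copies.

\newpage
\appendix

\section{Proof of Proposition~\ref{prop:reduction}}
\again{Proposition~\ref{prop:reduction}}{\stmtreduction}
\begin{proof}
Let $\Pi_a$ be the joint eigenprojector of the $n$ local swaps with eigenvalues
$a$. It has rank $q^{2n}\pi(a)$. Put $\hat\Pi_a=\Pi_a/\tr\Pi_a$. By Schur's
lemma, twirling with independent single-qudit Haar unitaries sends $X$ to
$\sum_a\tr(\Pi_aX)\hat\Pi_a$. The first layer absorbs this twirl.

A gate on bond $x$ replaces the factor of $\hat\Pi_a$ on that bond by the
normalized projector onto the eigenspace of the joint swap with eigenvalue
$a_xa_{x+1}$. This eigenspace is the sum of two local ones, whose dimensions are
proportional to their weights under $\pi$. So the gate performs a step of the
token chain, and
\[
 \Phi(X)=\sum_{a,b}K(a,b)\tr(\Pi_aX)\,\hat\Pi_b\,.
\]
Likewise $\Phi_H$ has this form with $\pi_s(b)$ in place of $K(a,b)$. A map of
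this form is completely positive if and only if its coefficients are nonnegative.
This gives the formula for $\eps$. Each vector $|i\rangle^{\otimes2}$ lies in the
range of $\Pi_\one$, so $Z=q^nK(\one,\one)/\tr\Pi_\one$, and similarly for $Z_H$.
Finally, a further layer replaces $R(a,\cdot)$ by a conditional expectation of it
under $\pi_s$, which cannot increase $\eps$.
\qed
\end{proof}

\section{Proof of Proposition~\ref{prop:pairing}}

We use the exterior algebra of $\R^n$, with orthonormal basis
$e_X=e_{x_1}\wedge\dots\wedge e_{x_k}$ for $X=\{x_1<\dots<x_k\}\subseteq[n]$. A
matrix $G$ acts in degree $k$ by $\Lambda^kG$, the matrix of its $k\times k$
minors. For $f=\sum f_Xe_X$ let $u(f)=\sum f_Xu_X$. For a vector $v$ let
$v^{(k)}=\sum_{|X|=k}(\prod_{x\in X}v_x)e_X$. The signs of all pairings of a set
add up to $1$, and therefore
\begin{equation}\label{eq:wedge}
 v^{(2l)}=(v^{(2)})^{\wedge l}/l!\,.
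\end{equation}
On the ring, for even $k$ and any integers $y_1<\dots<y_k<y_1+n$, we have
\begin{equation}\label{eq:cyclic}
 u(e_{y_1}\wedge\dots\wedge e_{y_k})=u_{y_1}\cdots u_{y_k}\,.
\end{equation}
Indeed, passing to $(y_2,\dots,y_k,y_1+n)$ multiplies both sides by $s$.

\medskip
\again{Proposition~\ref{prop:pairing}}{\stmtpairing}
\begin{proof}
A gate on bond $x<n$ resamples only the bit $\sigma_x$, with conditional mean
$\theta(\sigma_{x-1}+\sigma_{x+1})/(1+\theta^2)$. Only $u_x$ and $u_{x+1}$
involve this bit, and
\[
 (1-\theta^2)u_xu_{x+1}=\sigma_x(\sigma_{x+1}+\theta^2\sigma_{x-1})
 -\theta(1+\sigma_{x-1}\sigma_{x+1})\,.
\]
Substituting the mean shows that the gate maps
\[
 u_x\mapsto\frac{\theta(\theta u_x+u_{x+1})}{1+\theta^2}\,,\qquad
 u_{x+1}\mapsto\frac{\theta u_x+u_{x+1}}{1+\theta^2}\,,\qquad
 u_xu_{x+1}\mapsto0\,.
\]
So it maps $u(f)$ to $u(\Lambda^k(I-\nu_x\nu_x^T)f)$ for $f$ of degree $k$.

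For bond $n$ of the ring and even $k$, use~\eqref{eq:cyclic} to index by
$\{2,\dots,n+1\}$. Even products of the $u_x$ do not change when all bits are
flipped. So we may keep $\sigma_1$ fixed and resample only $\sigma_n$, and the
same computation applies. Composing the gates proves the first equality.

That equality says that $\sum_{|Y|=k}(Ku_Y)e_Y=\Lambda^k(M^T)u^{(k)}$. As the
action of $M^T$ respects wedge products, \eqref{eq:wedge} gives the second.
\qed
\end{proof}

\section{Proof of Theorem~\ref{thm:expansion}}
\again{Theorem~\ref{thm:expansion}}{\stmtexpansion}
\begin{proof}
For any orthonormal basis $(g_i)$ of $L^2(\pi_s)$ we have
$R(a,b)=\sum_i(Kg_i)(a)g_i(b)$. We construct such a basis.

Write $u_x=\sigma_{x-1}\phi_x$ with $\phi_x=(a_x-\theta)/\sqrt{1-\theta^2}$.
Under $\pi$ the $a_x$ are independent, and
\[
 \E a_x=\theta,\quad\E\phi_x=0,\quad\E\phi_x^2=1,\quad
 \E a_x\phi_x=\sqrt{1-\theta^2},\quad\E a_x\phi_x^2=-\theta\,.
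\]
The expectation of $u_Xu_Y$ factorizes over sites. For $X\ne Y$ the factor at the
largest element of $X\triangle Y$ is $\E\phi_x=0$. So the $u_X$ are orthonormal
under $\pi$. In the same way,
\[
 \E[\sigma_nu_Xu_Y]=\begin{cases}
 (-1)^{|X|}\theta^n&\text{if }X=Y,\\
 (-1)^{|\{x\in X:\,x>y\}|}\sqrt{1-\theta^2}\,\theta^{n-y}
   &\text{if }Y=X\cup\{y\},\ y\notin X,\\
 0&\text{if }|X\triangle Y|\ge2.\end{cases}
\]
In the last case the factor at the second largest element of $X\triangle Y$
vanishes. The density of $\pi_s$ with respect to $\pi$ is
$(1+s\sigma_n)/(1+s\theta^n)$.

\emph{The ring.} By these formulas, the $2^{n-1}$ functions $u_X$ with $|X|$ even
form an orthonormal basis of $L^2(\pi_s)$. Proposition~\ref{prop:pairing} gives
\begin{equation}\label{eq:minors}
 R=\sum_{k\text{ even}}\ \sum_{|X|=|Y|=k}u_X(a)\det(M_{XY})\,u_Y(b)\,.
\end{equation}
Expanding the determinants, the $k$-th term equals
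\[
 \frac1{k!}\sum_{x,y\in[n]^k}\ \prod_iu_{x_i}(a)M_{x_iy_i}u_{y_i}(b)
 \prod_{i<j}\sgn\big((x_i-x_j)(y_i-y_j)\big)\,.
\]
The last product is $\prod_{i<j}J(p_i,p_j)$ with $p_i=(x_i,y_i)$. We have
$M_{xy}=\sum_{l\in\Z}(-s)^lM'_{x,y+ln}$ and $u_{y+ln}=s^lu_y$, so
$u_x(a)M_{xy}u_y(b)=\sum_l(-1)^l\omega(x,y+ln)$. Adding $n$ to one $y_i$
multiplies the product of the $J$ by $(-1)^{k-1}=-1$. Hence the $k$-th term is
$\Xi_k$.

\emph{The line.} Every $\nu_x$ is orthogonal to $\zeta$. So $M$ preserves
$\zeta^\perp$, and $M'$ is $M$ composed with the orthogonal projection onto
$\zeta^\perp$. Let $f\in\Lambda^k(\zeta^\perp)$ and
$g\in\Lambda^l(\zeta^\perp)$ with $k\le l$. If $l=k+1$, then
$\E[\sigma_nu(f)u(g)]$ is a multiple of $\langle f\wedge\zeta,g\rangle=0$. It
follows that $u(f)$ and $u(g)$ are orthogonal under $\pi_s$ whenever $k<l$. For
$k=l$ their inner product is $\langle f,g\rangle$ if $k$ is even, and
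$\langle f,g\rangle/\gamma$ if $k$ is odd. The spaces $\Lambda^k(\zeta^\perp)$
have total dimension $2^{n-1}$, so they supply a basis. We obtain
\eqref{eq:minors} with $M'$ in place of $M$, plus $\gamma$ times the same sum
over odd $k$. Expanding the determinants finishes the proof.
\qed
\end{proof}

\section{Proof of Proposition~\ref{prop:product}}\label{app:product}

We first rewrite $\Xi_k$ on the ring in the rotating frame. Put
$w_x=(\theta e_x+e_{x+1})/\sqrt{1+\theta^2}$, and let $W_t$ be the matrix with
columns $w_{2j-t}$, $j\in[m]$. Then $M_t=W_tW_t^T$. Let $T_s$ be the orthogonal
$m\times m$ matrix with entries $1$ at $(j,j+1)$ and $-s$ at $(m,1)$, and let
$A_s=(I+T_s)/2$. Since $\langle w_x,w_{x\pm1}\rangle=\lambda/2$, we have
$W_t^TW_{t+1}=\lambda A_s$. Thus $M=zW_1A_s^{d-1}W_d^T$. By~\eqref{eq:minors}
and~\eqref{eq:cyclic}, for even $k$,
\begin{equation}\label{eq:frame}
 \Xi_k=z^k\big\langle v^{(k)},(\Lambda^kA_s)^{d-1}\,v'^{(k)}\big\rangle\,,
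\end{equation}
where, with $\hat\sigma_j=\sigma_{2j}$ and $\hat\tau_j=\tau_{2j-d+1}$,
\[
 v_j=\frac{\hat\sigma_j-\theta^2\hat\sigma_{j-1}}{\sqrt{1-\theta^4}}\,,\qquad
 v'_j=\frac{\hat\tau_j-\theta^2\hat\tau_{j-1}}{\sqrt{1-\theta^4}}\,.
\]

\again{Proposition~\ref{prop:product}}{\stmtproduct}
\begin{proof}
Here $s=1$ and $v_j=v'_j=\rho$. Let $\Omega=\sum_{1\le i<j\le m}e_i\wedge e_j$.
The skew matrix of $\Omega$ is $T_1+T_1^2+\dots+T_1^{m-1}$. The eigenvalues of
$T_1$ are $e^{\pm2i\alpha_j}$ for $1\le j\le\lfloor m/2\rfloor$, and also $-1$ if
$m$ is odd. The corresponding eigenvalues of the skew matrix are
$\pm i\cot\alpha_j$ and $0$. Hence
\begin{equation}\label{eq:planes}
 \Omega=\sum_j\cot\alpha_j\,\Omega_j\,,\qquad
 (\Lambda^2A_1)\,\Omega_j=(\Lambda^2A_1^T)\,\Omega_j=\cos^2\alpha_j\,\Omega_j\,,
\end{equation}
where the $\Omega_j$ are unit area elements of mutually orthogonal planes.
By~\eqref{eq:wedge}, $v^{(2l)}$ is the sum of the products
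$\bigwedge_j\rho^2\cot\alpha_j\,\Omega_j$ over all sets of $l$ indices. These
products are orthogonal eigenvectors of $\Lambda^{2l}A_1$. So
by~\eqref{eq:frame}, $\Xi_{2l}$ is the $l$-th elementary symmetric function of
the numbers $\rho^4z^2\cos^{2d-2}\alpha_j\cot^2\alpha_j$. Now sum over $l$.
\qed
\end{proof}

\section{Proof of Proposition~\ref{prop:linear}}

Let $P$ be the transition matrix of simple random walk. For the ring the walk is
on $\Z$. For the line it is on $[n-1]$ and is killed at $0$ and $n$. Put
$Q=I-\lambda^2P^2$. We shall express $L$ through $P^{d-1}Q$. This matrix can have
negative entries, but they are small.

\begin{lemma}\label{lem:positive}
Entrywise, $P^{d-1}Q\ge\frac15P^{d-1}-F$, where $F\ge0$ has row sums at most
$e^{-d/400}$ and $F(x,y)=0$ for $|x-y|>d+1$.
\end{lemma}
\begin{proof}
We have $P^2=\frac14I+\frac34H$, where $H\ge0$ has row sums at most $1$. Write
$d-1=2j+i$ with $i\in\{0,1\}$, and expand $P^{2j+2}$ and $P^{2j}$ binomially. For
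$h\ge1$, the coefficient of $H^{j+1-h}$ in the first expansion is $(j+1)/(4h)$
times its coefficient in the second. This ratio is at most $5/4$ if
$h\ge(j+1)/5$. By Hoeffding's inequality, the coefficients with $h<(j+1)/5$ add
up to at most $e^{-(j+1)/200}\le e^{-d/400}$. Let $F$ be $P^i$ times the sum of
these terms. Then $P^{d+1}\le\frac54P^{d-1}+F$, and the claim follows from
$\lambda^2\le16/25$.
\qed
\end{proof}

\again{Proposition~\ref{prop:linear}}{\stmtlinear}
\begin{proof}
We prove (a) and (b) for each geometry, and along the way write
\begin{equation}\label{eq:bilinear}
 L=\rho^{-2}z\sum_{x,y}B(x,y)\,\tilde\sigma_x\tilde\tau_y
\end{equation}
with $B$ independent of $(a,b)$. Here $x$ ranges over the \emph{inputs}, which
are the even positions, and $y$ over the \emph{outputs}, which are the positions
$y\equiv d+1\pmod2$. On the ring, pairs $(x,y)$ are taken modulo translation by
$(n,n)$. On the line, positions lie in $[0,n]$, and $0$ and $n$ always count as
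outputs.

\emph{The ring.} On $\Z$ the computation of Appendix~\ref{app:product} gives
$M'=z\sum_{x\text{ odd}}\sum_yP^{d-1}(x,y)w_xw_y^T$. So $|M'_{xy}|\le z$, and
$M'_{xy}=0$ for $|x-y|>d$. This implies (a). It also gives
\[
 L=\frac z{1-\theta^4}\sum_{x\in[n]\text{ odd}}\ \sum_yP^{d-1}(x,y)
 (\sigma_{x+1}-\theta^2\sigma_{x-1})(\tau_{y+1}-\theta^2\tau_{y-1})\,.
\]
The sum of the shifts by $2$ and $-2$ is $4P^2-2I$. Collecting terms therefore
yields \eqref{eq:bilinear} with $B=P^{d-1}Q$. The rows of $B$ sum to $\rho^4$,
which proves (b).

\emph{The line.} Let $V$ have columns $\nu_1,\dots,\nu_{n-1}$. They span
$\zeta^\perp$, and $V^TV=I-\lambda P$. Let $E_t$ be the diagonal projection onto
the positions congruent to $t$ modulo $2$. From $M_t=I-VE_tV^T$ and
$E_tP=PE_{t+1}$ we get $M_tV=V(I+\lambda P)E_{t+1}$. Hence
$MV=zV(I+\lambda P)E_0P^{d-1}$, and
\begin{equation}\label{eq:Mline}
 M'=MV(V^TV)^{-1}V^T=z\,V(I+\lambda P)\,E_0P^{d-1}Q^{-1}\,(I+\lambda P)V^T.
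\end{equation}
The matrices $G_t=V(I+\lambda P)Q^{-1/2}E_t$ satisfy
$G_t^TG_t=E_t(I+\lambda P)E_t=E_t$. Since $M'=zG_0P^{d-1}G_{d+1}^T$, all entries
of $M'$ are at most $z$ in absolute value. If $\ell=|x-y|>d$, then $M_{xy}=0$, so
$|M'_{xy}|=\zeta_x\zeta_y\le\theta^\ell\le z\,2^{d-\ell}\le z\,e^{1-\ell/d}$.
This proves (a).

Let $\sigma,\tau$ now denote the vectors of bits indexed by $[n-1]$. Put
$h_0=\frac\lambda2(I+\lambda P)e_1$ and
$h_n=\frac\lambda2(I+\lambda P)e_{n-1}$. The $x$-th entry of $V^Tu(a)$ is
$\rho^{-1}\big(\sigma_x-\frac\lambda2(\sigma_{x-1}+\sigma_{x+1})\big)$. So
\eqref{eq:Mline} gives
\[
 L=\rho^{-2}z\,(Q\sigma-\sigma_0h_0-\sigma_nh_n)^T\,E_0P^{d-1}Q^{-1}\,
 (Q\tau-\tau_0h_0-\tau_nh_n)\,.
\]
We have $\tilde\sigma_x=-\sigma_x$ for $0<x<n$ and $\tilde\sigma_x=\sigma_x$ at
the two ends, and likewise for $\tau$. Thus \eqref{eq:bilinear} holds where, for
interior $x,y$ and $i,j\in\{0,n\}$,
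\begin{align*}
 B(x,y)&=(P^{d-1}Q)(x,y)\,,& B(i,y)&=h_i^TE_0P^{d-1}e_y\,,\\
 B(x,j)&=e_x^TP^{d-1}h_j\,,& B(i,j)&=h_i^TE_0P^{d-1}Q^{-1}h_j\,.
\end{align*}
The entries involving an end are nonnegative, because
$Q^{-1}=\sum_l(\lambda P)^{2l}\ge I$ entrywise.

For (b), $L^*=\rho^{-2}z\,f^TE_0P^{d-1}Q^{-1}f$ with $f=Q\one+h_0+h_n$. The
vectors $f-\rho^4\one$ and $Q^{-1}f-\one$ have bounded Euclidean norm, and
$\|P\|=\cos(\pi/n)$. As $\one^TE_0P^{d-1}\one=nS/2$, we get
$L^*=\xi S+O(z\sqrt n\cos^d(\pi/n))$. Bounding $\one$ below by the eigenvector
$\sin(\pi x/n)$ gives $S\ge c\cos^d(\pi/n)$, and (b) follows.

\emph{Proof of (c).} Join an input $x$ and an output $y$ by an \emph{edge} if
$|x-y|\le2$. We claim that $P^{d-1}(x,y)\ge c\eta$ on each edge with interior
ends. Indeed, $P^{d-1}(x,y)\ge\frac14P^{2j}(x,x)$ with $2j=d-1-|x-y|$. If
$d\le\log^2n$, the paths that stay on one side of $x$ are counted by a Catalan
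number and give $P^{2j}(x,x)\ge cd^{-3/2}$. For any $d$, the top term of the sine
expansion gives $P^{2j}(x,x)\ge\frac2n\sin^2(\pi/n)\cos^{2j}(\pi/n)$ for the
killed walk, and hence also on $\Z$. This proves the claim. On the line,
$h_0\ge\frac{\lambda^2}4(e_1+e_2)$, and symmetrically for $h_n$. So
$B\ge c\eta$ on the edges at $0$ and $n$.

Assign arbitrary signs $f_x$ to the inputs and $g_y$ to the outputs, with
$f_{x+n}g_{y+n}=f_xg_y$ on the ring. Call an edge \emph{bad} if $f_x\ne g_y$, and
let $N'$ be the number of bad edges. The inputs and outputs within distance $d+1$
of an input $x$ are connected by edges. So if $f_x\ne g_y$ for some $y$ in this
range, the range contains a bad edge. This happens for at most $(2d+3)N'$ inputs.
By Lemma~\ref{lem:positive}, for large $n$ and $d$,
\begin{equation}\label{eq:cut}
 \sum_{x,y:\,f_x\ne g_y}B(x,y)\ \ge\ \big(c\eta-(2d+3)e^{-d/400}\big)N'
 \ \ge\ \tfrac c2\,\eta N'.
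\end{equation}

Take $f=\tilde\sigma$ and $g=\tilde\tau$. By normality,
$\tilde\sigma_x=\tilde\sigma_{x-1}$ if $x$ is not an input, and
$\tilde\tau_y=\tilde\tau_{y-1}$ if $y$ is not an output. So for each defect $x$
there is a bad edge inside $[x-2,x]$, and $N\le3N'$. Now \eqref{eq:bilinear}
and~\eqref{eq:cut} give $L^*-L\ge cz\eta N$. On the line, take $g=-\tilde\tau$
instead. Then the edge $(0,0)$ is bad, so $L^*+L\ge cz\eta$.
\qed
\end{proof}

\section{Proof of Proposition~\ref{prop:approx}}

We quote the cluster expansion for a countable set.

\begin{lemma}[{\cite[Theorem~1]{Ueltschi}}]\label{lem:cluster}
Let $J$ be a symmetric function on $\cP^2$ with $|J|\le1$. Let $\bar\omega$ and
$g$ be nonnegative functions on $\cP$ with $\sum_p\bar\omega(p)e^{g(p)}<\infty$
and
\[
 \sum_{p'}\bar\omega(p')\,|J(p,p')-1|\,e^{g(p')}\le g(p)\qquad\text{for all }p.
\]
Let $\varphi(p_1,\dots,p_k)=\frac1{k!}\sum_G\prod_{ij\in G}(J(p_i,p_j)-1)$, where
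$G$ ranges over the connected graphs on $[k]$. Then, whenever
$|\omega|\le\bar\omega$,
\[
 \sum_{k\ge0}\Xi_k=\exp\sum_{k\ge1}\ \sum_{p_1,\dots,p_k}
 \varphi(p_1,\dots,p_k)\prod_i\omega(p_i)\,,
\]
and for every $p_1$,
\[
 \sum_{k\ge2}k\sum_{p_2,\dots,p_k}|\varphi(p_1,\dots,p_k)|
 \prod_{i\ge2}\bar\omega(p_i)\le e^{g(p_1)}-1\,.
\]
\end{lemma}

\again{Proposition~\ref{prop:approx}}{\stmtapprox}
\begin{proof}
The \emph{span} of $p=(x,y)$ is the integer interval with ends $x$ and $y$, and
its length is $\ell=|x-y|$. Put $\bar\omega(p)=9ze^{-\ell/d}$ and
$g(p)=C_1dz(d+\ell)$, with $C_1$ chosen below. For $d$ large in terms of $C_1$,
we have $g(p)\le(1+\ell/d)/4$.

If the spans of $p$ and $p'$ are disjoint modulo $n$, then $J(p,p')=1$. At most
$2(\ell+\ell'+1)$ elements of length $\ell'$ have a span that meets the span of
$p$ modulo $n$. So the sum in the hypothesis of Lemma~\ref{lem:cluster} is at
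most
\[
 36\,e^{1/4}z\sum_{\ell'\ge0}(\ell+\ell'+1)e^{-3\ell'/(4d)}\le C_1dz(d+\ell)
\]
for a suitable absolute constant $C_1$. By Proposition~\ref{prop:linear}(a), the
lemma applies to $\pm\omega$ and $\pm\omega^*$. The term $k=1$ in the exponent is
$\pm L$. Let $r_\pm$ be the sum of the other terms. Since $e^g-1\le ge^g$,
\[
 \bar\omega(p)(e^{g(p)}-1)\le Cd^2z^2e^{-\ell/(2d)}.
\]
Summing over $\cP$ gives $|r_\pm|\le Cnd^3z^2$.

Next, telescope $\prod_i\omega(p_i)-\prod_i\omega^*(p_i)$ and use the symmetry of
$\varphi$. This gives
\[
 |r_\pm-r_\pm^*|\le\sum_p|\omega(p)-\omega^*(p)|\,(e^{g(p)}-1)\,.
\]
Suppose the span of $p=(x,y)$ contains no defect. Then
$\tilde\sigma_{x-1}=\tilde\sigma_x=\tilde\tau_{y-1}=\tilde\tau_y$, so
$\omega(p)=\omega^*(p)$. At most $2(\ell+1)N$ elements of length $\ell$ remain.
The sum is therefore at most
$CNd^2z^2\sum_\ell(\ell+1)e^{-\ell/(2d)}\le CNd^4z^2$.
\qed
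\end{proof}

\section{Proof of Proposition~\ref{prop:quadratic}}
\again{Proposition~\ref{prop:quadratic}}{\stmtquadratic}
\begin{proof}
We use the notation of Appendix~\ref{app:product}, and regard elements of
$\Lambda^2\R^m$ as functions on the pairs $i<j$. Thus $\Omega$ is the constant
$1$. A pair is \emph{adjacent} if $j-i\in\{1,m-1\}$. Put $\cA_s=\Lambda^2A_s$ and
$\cA=\cA_1$.

Inspecting the minors shows that $\cA$ is the transition matrix of two tokens in
Herman's protocol, killed when they collide. The matrix $\cA_s$ differs from it
by a factor $s$ on the moves from $m$ to $1$. Both $\Omega-\cA\Omega$ and
$\Omega-\cA^T\Omega$ equal $1/4$ on adjacent pairs and $0$ elsewhere. The
function $\psi(i,j)=\sin(\pi(j-i)/m)$ is an eigenvector of $\cA$ and of $\cA^T$,
with eigenvalue $\mu=\cos^2(\pi/n)$. By~\eqref{eq:planes},
\[
 \Theta(t):=\langle\Omega,\cA^t\Omega\rangle
 =\sum_j\cos^{2t}\alpha_j\cot^2\alpha_j\,,\qquad
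 \|\cA^t\Omega\|^2=\|(\cA^T)^t\Omega\|^2=\Theta(2t)\,.
\]
Also $\Xi_2^*=\rho^4z^2\Theta(d-1)$. From $\tan\alpha\ge\alpha$ we get
$\cos^2\alpha_j\le\mu\,e^{-(\alpha_j^2-\alpha_1^2)}$, and so for $t\ge1$,
\begin{equation}\label{eq:increment}
 0\le\Theta(t)-\Theta(t+1)\le\sum_j\cos^{2t}\alpha_j
 \le\mu^t\,(1+Cn/\sqrt t)\,.
\end{equation}
For $d-6\le t\le d$ this is $o(n\mu^d)$, uniformly in $d>\log^2n$.

\emph{Step 1: passing from $v,v'$ to the bits.}
Let $D=(I-\theta^2T_s^T)/\sqrt{1-\theta^4}$. The functions $v^{(2)}$ and
$(\Lambda^2D)\hat\sigma^{(2)}$ are bounded and agree on all non-adjacent pairs.
The same holds for $v'$ and $\hat\tau$. Making these two replacements
in~\eqref{eq:frame} changes the inner product by at most
$C(\Theta(d-1)-\Theta(d))$. Write $d-1=2t+t_0$ with $t_0\in\{4,5\}$. Since $D$,
$D^T$ and $A_s$ commute,
\[
 z^{-2}\Xi_2=\big\langle(\cA_s^T)^t\hat\sigma^{(2)},\
 \Lambda^2(D^TA_s^{t_0}D)\,\cA_s^t\hat\tau^{(2)}\big\rangle+o(n\mu^d)\,.
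\]
The matrix $D^TA_s^{t_0}D$ is normal. At an eigenvalue $e^{2i\alpha}$ of $T_s$,
its eigenvalue has modulus at most $\rho^{-2}y^2(1-\lambda^2y)$, where
$y=\cos^2\alpha$. This function increases on $[0,1]$, because $\lambda^2<2/3$,
and equals $\rho^2$ at $y=1$. Hence
\begin{equation}\label{eq:cs}
 z^{-2}|\Xi_2|\le\rho^4\,\|(\cA_s^T)^t\hat\sigma^{(2)}\|\,
 \|\cA_s^t\hat\tau^{(2)}\|+o(n\mu^d)\,.
\end{equation}
By entrywise comparison with $\cA$ and $\Omega$, each norm is at most
$\sqrt{\Theta(2t)}$.

\emph{Step 2: the cost of a token.}
As $(a,b)$ is normal and differs from $(\one,\one)$, at least one of the
sequences $\hat\sigma,\hat\tau$ changes sign. Suppose
$\hat\tau_j\ne\hat\tau_{j+1}$ with $j\in[m]$; the other case is the same with
transposes. At a non-adjacent pair $\{i,j\}$, the value of
$\cA_s\hat\tau^{(2)}$ is
$\frac14(\hat\tau_i+\hat\tau_{i+1})(\hat\tau_j+\hat\tau_{j+1})=0$. Let $\chi$ be
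the indicator of these $m-3$ pairs. Then, entrywise,
\[
 |\cA_s^t\hat\tau^{(2)}|\le\cA^t\Omega-\cA^{t-1}\chi\le\cA^t\Omega\,.
\]
Since $\cA^t\Omega\ge\mu^t\psi$ and $\langle\psi,\chi\rangle\ge cn$, it follows
that
\[
 \|\cA_s^t\hat\tau^{(2)}\|^2
 \le\Theta(2t)-\langle\cA^t\Omega,\cA^{t-1}\chi\rangle
 \le\Theta(2t)-cn\mu^d.
\]
So the product of the norms in~\eqref{eq:cs} is at most
$\Theta(2t)-cn\mu^d/2$. By~\eqref{eq:increment},
$\Theta(2t)=\Theta(d-1)+o(n\mu^d)$. For large $n$, and with a smaller $c$, we
conclude that $|\Xi_2|\le\Xi_2^*-cnz^2\mu^d$.
\qed
\end{proof}

\end{document}
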